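# Stopped random walk on a torus and random interlacements: total variation, the capacity threshold, and contiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run simple random walk on $\mathbb Z^d$, $d\ge3$, until it leaves $(-L,L)^d$, and project it to the torus of side $N$. Járai and Sun proved that if $L^2\sim AN^d$, the trace in a fixed finite window converges to random interlacements at a random level. We bound the total variation distance on a window $K$, of diameter up to order $N$, by $C\operatorname{cap}(K)/N^{d-2}$. We show that the distance tends to zero if and only if $\operatorname{cap}(K)=o(N^{d-2})$. On a box filling almost the whole torus, where convergence fails, the two laws are still mutually contiguous. No sprinkling of the level is needed.

## 1. Introduction

Let $d\ge3$ and let $Y$ be simple random walk on $\mathbb Z^d$ with jump rate one, started at $0$. Write $g$ for its Green function, $g_0=g(0)$, and $\operatorname{cap}$ for capacity. For integers $L,N$, let $T$ be the exit time from $(-L,L)^d$, and put
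$$\ell^{\rm tor}_x=\text{number of visits of $Y$ to }x+N\mathbb Z^d\text{ before }T .$$
A visit is one holding period. The *trace* of a field of visit counts is its support. The trace of $\ell^{\rm tor}$ has the same law for the discrete-time and lazy walks.

Let $\ell^u$ be the visit counts of random interlacements at level $u$ [Sz], and $\mathcal I^u$ its trace. On a finite set $B$, $\ell^u$ is generated by a Poisson$(u\operatorname{cap}B)$ number of independent walks started from the normalised equilibrium measure of $B$. One has $E\ell^u_x=u$. Let $\sigma$ be the exit time of standard Brownian motion from $(-1,1)^d$, and let $\ell'$ be the visit counts of an unstopped walk on $\mathbb Z^d$ from $0$. Take these objects independent and set
$$U=dL^2\sigma/N^d,\qquad \ell^{\rm mod}=\ell^U+\ell' .$$

### Previous results

Járai and Sun [JS] proved the following. If $N\mid L$ and $L^2\sim AN^d$, then for fixed finite $K$ and $\operatorname{dist}(x,N\mathbb Z^d)\to\infty$,
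$$P(\ell^{\rm tor}=0\text{ on }x+K)=E\,e^{-U\operatorname{cap}(K)}+o(1).\tag{1.1}$$
To my knowledge this is the best result for the stopped walk. It gives no rate and does not allow $K$ to grow.

For a torus walk run for a deterministic time $uN^d$, local convergence is due to Windisch [W]. Couplings on growing windows were constructed by Teixeira and Windisch [TW] and Belius [B] for mesoscopic boxes. Černý and Teixeira [CT] and Prévost, Rodriguez and Sousi [PRS] reached boxes of side $(1-\delta)N$. These couplings are *sprinkled*: they place the trace between $\mathcal I^{u(1-\epsilon)}$ and $\mathcal I^{u(1+\epsilon)}$. They transfer monotone events, but give neither total variation bounds nor contiguity on such windows.

Without sprinkling, de Bernardini, Gallesco and Popov [BGP] compared interlacements with a Poisson soup of excursions, on two translates of $K$ at distance $R$. Their total variation bound is $C\sqrt u\operatorname{cap}(K)^{3/2}/R^{d-2}$. For balls it is small up to radius $o(R^{2/3})$.

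### New results

A *cell* is a cube $Q=z_0+\{1,\dots,N-1\}^d$. Put $\bar Q=z_0+\{0,\dots,N\}^d$. Fix $0<\delta\le1/4$ and let
$$Q_\delta=\{x\in Q:\operatorname{dist}(x,\mathbb Z^d\setminus Q)\ge\delta N\}.$$
By periodicity we may and do assume $0\in\bar Q$.

**Theorem 1 (total variation).** There is $C=C(d,\delta)$ such that for all $2N\le L\le N^d$ and all $K\subset Q_\delta$,
$$d_{TV}\big(\ell^{\rm tor}|_K,\ \ell^{\rm mod}|_K\big)\le C\,\frac{\operatorname{cap}(K)}{N^{d-2}} .$$

For a ball of radius $r$ the bound is $C(r/N)^{d-2}$. The set $K$ may contain the origin. The term $\ell'$ can be deleted at the extra cost $P_0(Y\text{ hits }K)$.

**Corollary 2 (the error in (1.1)).** Let $L^2\sim AN^d$ and fix a finite nonempty $K$. Uniformly in $|x|_\infty\le N/2$,
$$P(\ell^{\rm tor}=0\text{ on }x+K)=P_0(Y\text{ never hits }x+K)\;E\,e^{-U\operatorname{cap}(K)}+O(N^{2-d}).$$
Hence the error in (1.1) is $O((1+|x|)^{2-d})$, and this is its exact order for $|x|\le cN$. Even for one-point sets, the bound of Theorem 1 cannot be improved to $o(N^{2-d})$.

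**Theorem 3 (exact threshold).** Let $L^2\sim AN^d$ and $K_N\subset Q_\delta$, where $Q$ may depend on $N$. The following are equivalent.

- (a) $\operatorname{cap}(K_N)=o(N^{d-2})$.
- (b) $d_{TV}(\ell^{\rm tor}|_{K_N},\ell^{\rm mod}|_{K_N})\to0$.
- (c) The total variation distance between the two traces on $K_N$ tends to $0$.

Moreover, (a) implies (b) when $(-1,1)^d$ is replaced, in the definitions of $T$ and $\sigma$, by any bounded open convex set containing $0$.

**Theorem 4 (macroscopic contiguity).** Let $N\mid L$ and $L^2\sim AN^d$, as in [JS], and let $K_N=[\delta N,(1-\delta)N]^d\cap\mathbb Z^d$. For every sequence of events $E_N$,
$$P(\ell^{\rm tor}|_{K_N}\in E_N)\to0\quad\Longleftrightarrow\quad P(\ell^{U}|_{K_N}\in E_N)\to0 .$$

Járai and Sun proposed two extensions: several distant windows, and other domains. Theorem 1 gives the first, since finitely many bounded windows fit, modulo $N$, into one $Q_\delta$. Theorem 3 gives the second for convex domains.

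The bound of Theorem 1 is sharp at both ends, for capacity of order $1$ and of order $N^{d-2}$. I do not claim a matching lower bound for every intermediate $K$. Deterministic running times are not treated here.

### Method and conventions

We condition on the path on the walls between cells, which makes the excursions into the cells independent. Such conditioning is standard; see for example [MS]. We then replace the excursions by a Poisson soup, as in [BGP], and replace its random intensity by a multiple of a fixed measure. The last step naively costs $(\operatorname{cap}(K)/N^{d-2})^{1/2}$. A cancellation due to reversibility removes the square root.

We use standard random walk estimates from [LL] without comment: the Harnack inequality, the local limit theorem, Gaussian bounds, and estimates for $g$ and for the capacity of boxes. Constants depend on $d$, $\delta$ and parameters declared fixed. We may assume that $K\neq\emptyset$ and that $N$ is large. Write $|\mu|$ for the total mass of a positive measure, and
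$$\varepsilon=\operatorname{cap}(K)/N^{d-2}.$$

## 2. Excursions

The *wall* is $W=\mathbb Z^d\setminus(Q+N\mathbb Z^d)$. Let $\partial Q$ be the outer vertex boundary of $Q$. An *excursion* is a nearest-neighbour path with $m\ge2$ steps, with endpoints in $\partial Q$ and all other vertices in $Q$. Its *weight* is $(2d)^{-m}$. Translates by $N\mathbb Z^d$ are also called excursions and are identified with the original.

The *mark* of an excursion is its vector of visit counts on $K$. Let $\Gamma$ be the countable set of nonzero marks that occur. For $a,b\in\partial Q$ and $\gamma\in\Gamma$ define:

- $Z(a,b)$, the total weight of excursions from $a$ to $b$;
- $\lambda_{ab}(\gamma)$, the probability of the mark $\gamma$ for an excursion from $a$ to $b$ chosen proportionally to weight;
- $p_{ab}=|\lambda_{ab}|$ and $\kappa_{ab}$, the probabilities that this excursion hits $K$ and $Q_\delta$ respectively;
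- $\nu=\sum_{a,b}Z(a,b)\lambda_{ab}$.

Reversing paths shows that $\lambda_{ab}=\lambda_{ba}$.

**Lemma 2.1.** Uniformly in $K\subset Q_\delta$, $a$, $b$ and $\gamma$,
$$|\nu|\asymp\operatorname{cap}(K),\qquad p_{ab}\le1-c,\qquad \lambda_{ab}(\gamma)\asymp\kappa_{ab}N^{2-d}\nu(\gamma).$$
In particular, $p_{ab}\le C\varepsilon\kappa_{ab}$ and $\sum_{a,b}Z(a,b)\kappa_{ab}\le CN^{d-2}$.

*Proof.* Let $S$ be the inner boundary of $Q_{\delta/2}$. Let $h_b(z)$ be the probability from $z$ of leaving $Q$ at $b$, and $f_b(z)$ the probability of doing so without visiting $K$. Put $\mathsf h_b=\max_Sh_b$.

From $S$, the walk leaves $Q$ before hitting $K$ with probability at least $c$. If it hits $K$, it must cross $S$ again. Hence $h_b\le f_b+(1-c)\mathsf h_b$ on $S$, and so $\max_Sf_b\ge c\,\mathsf h_b$. The function $f_b$ is harmonic on $Q\setminus Q_\delta$, so a Harnack chain along $S$ gives
$$c\,\mathsf h_b\le f_b\le h_b\le\mathsf h_b\quad\text{on }S.\tag{2.1}$$
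In particular $\sum_b\mathsf h_b\asymp1$. Splitting an excursion at its first visit to $S$, if there is one, and using (2.1) gives $p_{ab}\le1-c$.

For $x\in K$, let $e(x)$ be the probability of reaching $S$ before returning to $K$. By (2.1), the paths from $x$ that leave $Q$ at $b$ without returning to $K$ have total weight $\asymp e(x)\mathsf h_b$. Split an excursion at its first and last visits to $K$, and reverse the first piece. The middle piece determines the mark, so
$$Z(a,b)\lambda_{ab}(\gamma)\asymp\mathsf h_a\mathsf h_b\,\tilde\nu(\gamma)$$
for a measure $\tilde\nu$ not depending on $a,b$. Summing over $a,b$ gives $\tilde\nu\asymp\nu$.

Splitting only at the first visit gives
$$|\nu|=\sum_{x\in K}P_x(\text{leave $Q$ before returning to }K).$$
This is $\asymp\operatorname{cap}(K)$, because from $\partial Q$ the walk avoids $Q_\delta$ forever with probability at least $c$. The case $K=Q_\delta$ now gives $Z(a,b)\kappa_{ab}\asymp\mathsf h_a\mathsf h_bN^{d-2}$. Dividing the two comparisons finishes the proof. ∎

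We record two elementary facts.

**(F1)** Suppose excursions of $Y$ are selected by a rule that depends only on the path up to their first step. By the Markov property, the expected sum of $\kappa_{ab}$ over the selected excursions is the expected number of them that hit $Q_\delta$. The same holds for $p_{ab}$ and $K$.

**(F2)** If $\xi_j\in[0,1]$ are adapted and $E[\sum_{j>i}\xi_j\mid\mathcal F_i]\le C$ for all $i$, then $\sum_j\xi_j$ has an exponential tail. Indeed, Markov's inequality at the first passage over $r$ gives $P(\sum\xi_j>r+2C+1)\le\frac12P(\sum\xi_j>r)$.

## 3. Two Poisson comparisons

Write $\mathsf P_\mu$ for the law of a Poisson process $\eta$ on $\Gamma$ with finite intensity $\mu$, and $\mathsf P_\mu F$ for the expectation of $F$.

Let $\lambda_1,\dots,\lambda_n$ be strictly positive measures on $\Gamma$ with masses $p_j\le1-c_0$. Let $\mathsf B$ be the law of the following point process: independently for each $j$, place one point at $\gamma$ with probability $\lambda_j(\gamma)$, and no point with probability $1-p_j$. Put
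$$\Lambda=\sum_j\lambda_j,\qquad \beta=\sum_{j,\gamma}\frac{\lambda_j(\gamma)^2}{\Lambda(\gamma)},\qquad \theta=\sup_{j,\gamma}\frac{\lambda_j(\gamma)}{\Lambda(\gamma)}.$$

**Lemma 3.1.** For every event $E$ and every $r>0$:

- (i) $d_{TV}(\mathsf B,\mathsf P_\Lambda)\le\beta/c_0^2$;
- (ii) $\mathsf P_\Lambda(E)\le e^{r/c_0}\,\mathsf B(E)+\beta/r+4\theta\beta/c_0^4$;
- (iii) $\mathsf B(E)^2\le e^{\beta/c_0}\,\mathsf P_\Lambda(E)$.

Bounds of type (i) are due to Roos [R]. Part (iii) is a Poisson analogue of a bound of Han and Niles-Weed [HN], who also use permanents and complex Gaussians. Bounding a permanent from below by matrix scaling is the idea of [LSW].

*Proof.* Let $\mathcal L=d\mathsf B/d\mathsf P_\Lambda$ and
$$\Delta_j=\sum_\gamma(\eta(\gamma)-\Lambda(\gamma))\frac{\lambda_j(\gamma)}{\Lambda(\gamma)}.$$
We claim that
$$\mathcal L\ge\exp\Big(-c_0^{-1}\sum_j\Delta_j^2\Big)\quad\text{whenever }\max_j|\Delta_j|<c_0.\tag{3.1}$$

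Let $\mathbf M$ and $\mathbf B$ be positive $n\times n$ matrices, with $\mathbf B$ doubly stochastic. By Sinkhorn's theorem [Si], $\mathbf M_{ij}=s_it_j\mathbf S_{ij}$ for some doubly stochastic $\mathbf S$. The Egorychev–Falikman theorem [E, F] states that $\operatorname{per}\mathbf S\ge n!/n^n$. Also $\sum\mathbf B_{ij}\log(\mathbf S_{ij}/\mathbf B_{ij})\le\sum(\mathbf S_{ij}-\mathbf B_{ij})=0$. Therefore
$$\operatorname{per}\mathbf M\ge\frac{n!}{n^n}\prod_is_i\prod_jt_j\ge\frac{n!}{n^n}\prod_{i,j}(\mathbf M_{ij}/\mathbf B_{ij})^{\mathbf B_{ij}}.\tag{3.2}$$

Now let $\eta$ have points $\gamma_1,\dots,\gamma_k$, listed with multiplicity, and suppose $\max_j|\Delta_j|<c_0$. Put $q_j=1-p_j$ and $r_j=q_j-\Delta_j>0$. Then $\sum_jr_j=n-k>0$. Define the first $k$ rows of both $\mathbf M$ and $\mathbf B$ by the entries $\lambda_j(\gamma_i)/\Lambda(\gamma_i)$. Let the other $n-k$ rows be $(q_j)_j$ in $\mathbf M$ and $(r_j/(n-k))_j$ in $\mathbf B$. Then $\mathbf B$ is doubly stochastic.

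Summing over assignments of the points to distinct indices gives $\mathcal L=e^{|\Lambda|}\operatorname{per}\mathbf M/(n-k)!$. The sequence $m!\,e^m/m^m$ is increasing, so (3.2) yields
$$\mathcal L\ge e^{|\Lambda|-k}\prod_j(q_j/r_j)^{r_j}.$$
Since $|\Lambda|-k=\sum_j(r_j-q_j)$ and $\log x\le x-1$, we get $\log\mathcal L\ge-\sum_j\Delta_j^2/q_j$. This proves (3.1).

Put $\beta_j=\sum_\gamma\lambda_j^2/\Lambda\le\theta$. Then
$$\mathsf P_\Lambda\Delta_j^2=\beta_j,\qquad \mathsf P_\Lambda\Delta_j^4=3\beta_j^2+\sum_\gamma\lambda_j^4/\Lambda^3\le4\theta\beta_j.$$
By (3.1), $(1-\mathcal L)_+\le c_0^{-2}\sum\Delta_j^2$ everywhere, which gives (i). For (ii), discard the events $\{\sum\Delta_j^2>r\}$ and $\{\max|\Delta_j|\ge c_0\}$ by Markov's inequality, and use (3.1) on the rest.

For (iii) it suffices to prove $\mathsf P_\Lambda\mathcal L^2\le e^{\beta/c_0}$. By restricting to finite subsets of $\Gamma$ and using martingale convergence, we may assume $\Gamma$ is finite. Define the Charlier polynomials, in multi-index notation, by
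$$\prod_\gamma e^{-\Lambda(\gamma)z_\gamma}(1+z_\gamma)^{\eta(\gamma)}=\sum_{\mathbf k}C_{\mathbf k}(\eta)\frac{z^{\mathbf k}}{\mathbf k!}.$$
They form an orthogonal basis of $L^2(\mathsf P_\Lambda)$, with squared norms $\mathbf k!\Lambda^{\mathbf k}$. The $\mathsf B$-expectation of the left side is
$$\Psi(z)=\prod_j(1+\lambda_j\cdot z)e^{-\lambda_j\cdot z}.$$
Let the $z_\gamma$ be independent rotation-invariant complex Gaussians with $E|z_\gamma|^2=1/\Lambda(\gamma)$. The monomials $z^{\mathbf k}$ are then orthogonal, with squared norms $\mathbf k!\Lambda^{-\mathbf k}$. Parseval's identity and the inequality $|(1+w)e^{-w}|^2\le e^{|w|^2}$ give
$$\mathsf P_\Lambda\mathcal L^2=\sum_{\mathbf k}\frac{(\mathsf BC_{\mathbf k})^2}{\mathbf k!\Lambda^{\mathbf k}}=E|\Psi(z)|^2\le E\exp\sum_j|\lambda_j\cdot z|^2 .$$
In the standardised variables $\sqrt{\Lambda(\gamma)}\,z_\gamma$, this quadratic form has trace $\beta$. By Cauchy–Schwarz its eigenvalues $\alpha_i$ are at most $\max_jp_j\le1-c_0$. The last expectation therefore equals $\prod_i(1-\alpha_i)^{-1}\le e^{\beta/c_0}$. ∎

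Next we compare two Poisson laws. Put
$$\chi^2(\Lambda,\mu)=\sum_\gamma\frac{(\Lambda(\gamma)-\mu(\gamma))^2}{\mu(\gamma)},\qquad \nabla_\gamma F(\eta)=F(\eta+\delta_\gamma)-F(\eta).$$

**Lemma 3.2.** Let $0\le F\le1$ and $\phi_u(\gamma)=\mathsf P_{u\nu}\nabla_\gamma F$.

- (i) $\mathsf P_\Lambda(E)^2\le e^{\chi^2(\Lambda,\mu)}\,\mathsf P_\mu(E)$.
- (ii) $\big|\mathsf P_\Lambda F-\mathsf P_{u\nu}F-\sum_\gamma(\Lambda-u\nu)(\gamma)\phi_u(\gamma)\big|\le2\chi^2(\Lambda,u\nu)$.
- (iii) In $L^2(\nu/|\nu|)$, $\|\phi_u\|\le1$ and $\|\phi_u-\phi_v\|\le\sqrt2\,|\log(u/v)|$.

*Proof.* Direct computation shows that $\mathcal L=d\mathsf P_\Lambda/d\mathsf P_\mu$ satisfies $\mathsf P_\mu\mathcal L^2=e^{\chi^2}$. This gives (i).

For (ii), take $\mu=u\nu$ and $I=\sum_\gamma(\Lambda/\mu-1)(\eta-\mu)$. By the Mecke formula, the sum in (ii) equals $\mathsf P_\mu[FI]$. We have $\mathsf P_\mu I=0$ and $\mathsf P_\mu I^2=\mathsf P_\mu[\mathcal LI]=\chi^2$. Hence
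$$\mathsf P_\mu(\mathcal L-1-I)^2=e^{\chi^2}-1-\chi^2,$$
which is at most $\chi^4$ when $\chi\le1$. When $\chi>1$, the left side of (ii) is at most $1+\chi\le2\chi^2$.

For (iii), note that $|\phi_u|\le1$ and $\partial_u\phi_u(\gamma)=\sum_{\gamma'}\nu(\gamma')\,\mathsf P_{u\nu}\nabla_\gamma\nabla_{\gamma'}F$. The Fock space identity [LP, Ch. 18] states that
$$\operatorname{Var}_\mu F=\sum_{k\ge1}\frac1{k!}\|\mathsf P_\mu\nabla^kF\|^2_{L^2(\mu^{\otimes k})}.$$
Its term $k=2$ and Cauchy–Schwarz give $\|\partial_u\phi_u\|^2\le2/u^2$. ∎

## 4. Additive functionals at the exit time

In this section the walk starts at a point $y\in W$, and $T$ is its exit time from an open convex set $\mathsf D$ with
$$B(y,L/2)\subset\mathsf D\subset B(y,RL).$$
Here $R$ is fixed and $L\ge2N$. Put $u=T/N^d$. A cell $Q+Nz$ is *inner* if it is contained in $\mathsf D$. Let $(a_j,b_j)$ be the endpoints of the excursions in inner cells that begin before $T$. All these excursions end by time $T$.

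**Proposition 4.1.** Let $h(a,b)=h(b,a)$ take values in a Hilbert space $H$, with $\|h(a,b)\|\le\kappa_{ab}$. Put
$$\bar h=\sum_{a,b}Z(a,b)h(a,b),\qquad \Xi=\sum_jh(a_j,b_j)-u\bar h .$$

- (i) $E\|\Xi\|^p\le C_p(L/N)^p$ for all $p\ge2$.
- (ii) If $\phi:(0,\infty)\to H$ satisfies $\|\phi\|\le1$ and $\|\phi(s)-\phi(t)\|\le|\log(s/t)|$, then $|E\langle\Xi,\phi(T)\rangle|\le C$.
- (iii) From any starting point in $W$, the probability of visiting $K+N\mathbb Z^d$ in a non-inner cell before $T$ is at most $C\varepsilon$.

Part (ii) is the key estimate. It gains a factor $L/N$ over (i).

*Proof.* Let $T'\le T$ be the first time at which $Y$ has a neighbour outside $\mathsf D$. Comparison with balls gives
$$ET^p\le C_pL^{2p},\qquad E(T')^{-2}\le CL^{-4}.$$
Convexity gives two further facts.

- (D1) Let $r\ge N$. From within distance $dr$ of $\mathsf D^c$, the walk exits by time $r^2$ with probability at least $c$. This follows by using a supporting half-space.
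- (D2) $E_xT\le CL$ if $x$ is within distance $2$ of $\mathsf D^c$. This follows from gambler's ruin in a slab of width $CL$ that contains $\mathsf D$ and has a face near $x$.

**Step 1: cycles.** Put $\tau_0=0$ and $\tau_{k+1}=\inf\{t\ge\tau_k+N^2:Y_t\in W\}$. Cycle $k$ is the path on $[\tau_k,\tau_{k+1}]$. Its excursions are exactly those that begin in $[\tau_k,\tau_k+N^2]$. Define
$$V_k=\frac{\tau_{k+1}-\tau_k}{N^2}+\frac1N\sup_{\tau_k\le t\le\tau_{k+1}}|Y_t-Y_{\tau_k}|+\sum_{\text{excursions of cycle }k}\kappa_{ab}\ \ge1 .$$
Then
$$E[V_k^p\mid\mathcal F_{\tau_k}]\le C_p.\tag{4.1}$$
This is standard for the first two terms. For the third, an excursion hitting $Q_\delta$ moves the walk by at least $\delta N$. From any starting point, the expected number of such excursions beginning within time $N^2$ is therefore at most $C$. Now apply (F1) and (F2).

The torus heat kernel at time $N^2$ is at least $cN^{-d}$. So the chain $X_k=Y_{\tau_k}\bmod N$ satisfies Doeblin's condition, uniformly in $N$. Let $f_k$ be a fixed function of cycle $k$, viewed modulo translations by $N\mathbb Z^d$, with stationary mean zero. The series $\psi(x)=\sum_{k\ge0}E_xf_k$ converges geometrically and gives the usual martingale decomposition
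$$f_k=m_k+\psi(X_k)-\psi(X_{k+1}),\qquad E[m_k\mid\mathcal F_{\tau_k}]=0,\qquad\|\psi\|\le C\sup_xE_x\|f_0\|.\tag{4.2}$$

We apply this to
$$f_k=\sum_{\text{excursions of cycle }k}h(a,b)-N^{-d}(\tau_{k+1}-\tau_k)\bar h .$$
Its stationary mean is zero by the ergodic theorem, because excursions from $a$ to $b$ occur at long-run rate $N^{-d}Z(a,b)$. Lemma 2.1 gives $\|\bar h\|\le CN^{d-2}$, so $\|f_k\|$ and $\|m_k\|$ are at most $CV_k$. Put
$$M_k=\sum_{i<k}m_i,\qquad J=\min\{k:\tau_k\ge T\}\le1+T/N^2.$$

**Step 2: the boundary, and parts (i) and (iii).** Call a cycle $k<J$ a *boundary cycle* if it comes within $dN$ of $\mathsf D^c$. Let $V_\partial$ be the sum of $V_k$ over boundary cycles. By (D1), the number of boundary cycles has an exponential tail.

Let $\rho_k=\operatorname{dist}(Y_{\tau_k},\mathsf D^c)/N$. By (D1) again, $E\#\{k<J:\rho_k\le r\}\le Cr^2$ for $r\ge1$. A boundary cycle has $V_k\ge\rho_k-d$. So (4.1) and a dyadic sum give
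$$E\sum_{\text{boundary }k}V_k^p\le C_p\,E\sum_{k<J}(1+\rho_k)^{-3}\le C_p .$$
Bounding $V_\partial$ by the number of its terms times the largest term, we obtain $EV_\partial^p\le C_p$. This argument works from any starting point in $W$.

Excursions in non-inner cells that begin before $T$ lie in boundary cycles. By (F1) and Lemma 2.1, the expected number of them that hit $K+N\mathbb Z^d$ is at most $C\varepsilon EV_\partial$. This proves (iii).

Cycle $J-1$ is also a boundary cycle, so
$$\|\Xi-M_J\|\le C(1+V_\partial).\tag{4.3}$$
The Burkholder–Rosenthal inequality gives $E\|M_J\|^p\le C_p(EJ^{p/2}+EJ)\le C_p(L/N)^p$. This proves (i).

**Step 3: reversibility.** Put $\Delta_kY=Y_{\tau_{k+1}}-Y_{\tau_k}$ and $\mathsf c^i(x)=E_x[m_0\,\Delta_0Y^i]$. Then $\|\mathsf c^i\|\le CN$. We claim that
$$\mathsf c^i\text{ has stationary mean zero.}\tag{4.4}$$

Fix $N$ and start the walk uniformly modulo $N$. Let $A_t$ be the sum of $h$ over the excursions contained in $[0,t]$, minus $tN^{-d}\bar h$. Reversing time on $[0,t]$ preserves the law of the path modulo $N\mathbb Z^d$. It preserves $A_t$, because $h$ is symmetric, and it changes the sign of $Y_t-Y_0$. Hence $E[A_t(Y_t^i-Y_0^i)]=0$.

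Up to errors $o(\sqrt t)$ in $L^2$, the two factors are the martingales $\sum m_k$ and $\sum\Delta_kY^i$, stopped at the first $k$ with $\tau_k\ge t$. So as $t\to\infty$, $t^{-1}E[A_t(Y^i_t-Y^i_0)]$ tends to the stationary mean of $\mathsf c^i$ divided by the mean cycle duration. This proves (4.4).

**Step 4: a representation of $\phi(T)$.** Let $\Theta(t,x)=E_x\phi(t+T)$. For a unit vector $e$, put
$$G^e_t=\Theta(t\wedge T',Y_{t\wedge T'}+e)-\Theta(t\wedge T',Y_{t\wedge T'}).$$
Neither $Y$ nor $Y+e$ leaves $\mathsf D$ before $T'$, so $G^e$ is a bounded martingale. By (D2) and the assumption on $\phi$, $\|G^e_\infty\|\le CL/T'$. Thus
$$E\|G^e_\infty\|^2\le CL^{-2}.\tag{4.5}$$
When $Y$ steps by $-e$ at a time $t\le T'$, the martingale $G^e$ jumps by $-(G^e_{t-}+G^{-e}_{t-})$. These steps occur at rate $1/(2d)$. Bounding the quadratic variation by (4.5) gives
$$E\int_0^{T'}\|G^e_t+G^{-e}_t\|^2dt\le CL^{-2}.\tag{4.6}$$

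Put $\Phi=E[\phi(T)\mid\mathcal F_{T'}]=\Theta(T',Y_{T'})$ and $G^i=G^{e_i}$. Let $\tilde{\mathcal N}^e$ be the compensated counting process of steps in direction $e$. The martingale $\Theta(t\wedge T',Y_{t\wedge T'})$ is the compensated sum of its jumps, and $dY^i=d\tilde{\mathcal N}^{e_i}-d\tilde{\mathcal N}^{-e_i}$. Therefore
$$\Phi-E\Phi=\sum_i\int_0^{T'}G^i_{t-}\,dY^i_t+\sum_i\int_0^{T'}(G^{e_i}_{t-}+G^{-e_i}_{t-})\,d\tilde{\mathcal N}^{-e_i}_t .$$
By (4.6), the second sum has $L^2$ norm at most $C/L$.

Let $J'=\min\{k:\tau_k\ge T'\}\le J$. From any stopping time, the conditional expected time remaining in the current cycle is at most $CN^2$. By (4.5), extending the integrals in the first sum from $T'$ to $\tau_{J'}$ therefore costs at most $CN/L$ in $L^2$.

Apply the same bound on the remaining time at the first moment when $\|G^i_t-G^i_{\tau_k}\|^2$ exceeds $r$, and integrate over $r$. Together with Doob's inequality, this gives
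$$E\int_{\tau_k}^{\tau_{k+1}}\|G^i_t-G^i_{\tau_k}\|^2dt\le CN^2\,E\|G^i_{\tau_{k+1}}-G^i_{\tau_k}\|^2 .$$
The right sides sum over $k$ to at most $CN^2/L^2$. By the Itô isometry,
$$\Phi-E\Phi=\sum_i\sum_{k<J'}G^i_{\tau_k}\Delta_kY^i+\mathcal R,\qquad E\|\mathcal R\|^2\le CN^2/L^2.\tag{4.7}$$

**Step 5: proof of (ii).** By (4.3), it suffices to bound $E\langle M_J,\phi(T)\rangle$.

We first replace $\phi(T)$ by $\Phi$. By (D2),
$$E\|\phi(T)-\Phi\|^2\le E\|\phi(T)-\phi(T')\|^2\le2E\frac{T-T'}{T'}\le\frac CL,$$
and
$$E\|M_J-M_{J'}\|^2\le CE(J-J')\le C(1+L/N^2).$$
Write $M_J=M_{J'-1}+m_{J'-1}+(M_J-M_{J'})$. The first term is $\mathcal F_{T'}$-measurable, hence orthogonal to $\phi(T)-\Phi$. The second has norm at most $CV_\partial$. For the third, use Cauchy–Schwarz and the last two displays. Thus $|E\langle M_J,\phi(T)-\Phi\rangle|\le C$.

Next, $EM_J=0$, and $|E\langle M_J,\mathcal R\rangle|\le C$ by Cauchy–Schwarz. By (4.7) and the orthogonality of martingale differences, it remains to bound
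$$\sum_iE\sum_{k<J'}\langle\mathsf c^i(X_k),G^i_{\tau_k}\rangle .$$
By (4.4), we may apply (4.2) to $\mathsf c^i(X_k)$, with a function $\psi$ of norm at most $CN$. The martingale part contributes zero expectation. Summation by parts bounds the rest by
$$CN\,E\Big[\|G^i_0\|+\|G^i_\infty\|+\sum_{k<J'}\|G^i_{\tau_{k+1}}-G^i_{\tau_k}\|\Big]\le CN\,\frac{1+\sqrt{EJ}}{L}\le C,$$
where we used Cauchy–Schwarz and (4.5). ∎

## 5. Proof of Theorem 1 and Corollary 2

Define the *skeleton* of the stopped walk as follows. Take its jump chain up to $T$, and replace the interior of each excursion in an inner cell by the name of that cell. For interlacements, take the walks that generate $\ell^u$ on $\bar Q$; they start in $\bar Q\setminus Q$. Erase the interiors of their excursions in the single cell $Q$.

In both cases, the Markov property shows that the erased excursions are independent given the skeleton. Their nonzero marks form the process $\mathsf B$ of Section 3, with $\lambda_j=\lambda_{a_jb_j}$. Write $\kappa_j=\kappa_{a_jb_j}$. Lemma 2.1 gives, for every skeleton,
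$$p_j\le1-c,\qquad\frac{\lambda_j}{\Lambda}\le\frac{C\kappa_j}{\sum_i\kappa_i},\qquad\beta\le C\max_jp_j\le C\varepsilon.\tag{5.1}$$
So $d_{TV}(\mathsf B,\mathsf P_\Lambda)\le C\varepsilon$ by Lemma 3.1(i). This bound is trivial if there are no excursions.

Let $\Sigma^u$ be the sum of the marks of a Poisson process with intensity $u\nu$. For random $u$, this notation means the mixture over the law of $u$.

**Proposition 5.1.**

- (a) For all $u>0$, $d_{TV}(\ell^u|_K,\Sigma^u)\le C\varepsilon$.
- (b) In the setting of Section 4, with $u=T/N^d$, $d_{TV}(\ell^{\rm tor}|_K,\Sigma^{u})\le C\varepsilon$.

In both cases $E\chi^2(\Lambda,u\nu)\le C\varepsilon$.

*Proof.* By the preceding paragraph, it suffices to compare $E\,\mathsf P_\Lambda F$ with $E\,\mathsf P_{u\nu}F$ for $0\le F\le1$. We apply Lemma 3.2(ii) to each realisation of $(\Lambda,u)$. This does not require $u$ to be determined by the skeleton.

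(a) Each $a\in\partial Q$ is visited $u$ times on average. So $E\Lambda=u\nu$, and the linear term has mean zero. From any starting point, one walk makes at most $C$ excursions in $Q$ hitting $Q_\delta$ on average, by transience. By (F1) and (F2), its sum of $\kappa_j$ has bounded second moment. The variance formula for a compound Poisson sum and Lemma 2.1 give
$$\operatorname{Var}\big(\Lambda(\gamma)/\nu(\gamma)\big)\le Cu\operatorname{cap}(\bar Q)N^{4-2d}\le CuN^{2-d}.$$
Hence $E\chi^2\le C|\nu|N^{2-d}\le C\varepsilon$.

(b) Take $H=L^2(\nu/|\nu|)$ and $h(a,b)=N^{d-2}\lambda_{ab}/\nu$. By Lemma 2.1, Proposition 4.1 applies to a constant multiple of $h$. Here $\Xi=N^{d-2}(\Lambda/\nu-u)$. Part (i) and Cauchy–Schwarz give
$$E\chi^2=|\nu|N^{2-d}\,E\big[N^2\|\Xi\|^2/T\big]\le C\varepsilon .$$
The mean of the linear term is $|\nu|N^{2-d}E\langle\Xi,\phi_{T/N^d}\rangle$. It is $O(\varepsilon)$ by Lemma 3.2(iii) and Proposition 4.1(ii). ∎

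**Lemma 5.2.** Let $T$ be the exit time from $(-L,L)^d$ of the walk started at $y$, where $|y|_\infty\le N\le L/2$. There is a coupling with $E|T-dL^2\sigma|\le C(N^2+\log L)$.

*Proof.* The coordinates of $Y$ are independent, and both exit times are minima over coordinates. So it suffices to compare the exit time from $(-L,L)$ of a one-dimensional rate-one walk with that of Brownian motion.

A walk from $0$ takes mean time $y_i^2$ to reach $\pm y_i$. By symmetry, we may move the starting point to $0$ at cost $N^2$. Put $x_k=(2k-1)\pi/(2L)$. The eigenfunction expansions of the two survival functions are
$$\sum_{k=1}^L(-1)^{k-1}\frac{\cot(x_k/2)}{L}\,e^{-t(1-\cos x_k)}\quad\text{and}\quad\sum_{k\ge1}(-1)^{k-1}\frac{2}{Lx_k}\,e^{-tx_k^2/2}.$$
On $(0,\pi)$ we have $|\cot(x/2)-2/x|\le Cx$ and $|(1-\cos x)^{-1}-2x^{-2}|\le C$. So for $k\le L$, the $k$th terms differ by at most $C/k$ in $L^1(dt)$. The terms with $k>L$ have total $L^1$ norm at most $CL^2\sum_{k>L}k^{-3}\le C$. The quantile coupling therefore costs at most $C\log L$. ∎

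**Proof of Theorem 1.** Condition on the *initial piece*: the path until it first hits $W$, at some $y\in\bar Q$. Then $|y|_\infty\le N$, and Proposition 5.1(b) applies to the rest of the walk. Coupling Poisson processes monotonically gives
$$d_{TV}(\Sigma^u,\Sigma^v)\le|\nu|\,|u-v|.\tag{5.2}$$
By Lemma 5.2 and $L\le N^d$, we can therefore replace the level by $U$ at cost $C|\nu|N^{2-d}\le C\varepsilon$.

By Proposition 5.1(a), the conditional law of the visits made after the initial piece is within $C\varepsilon$ of the law of $\ell^U|_K$. The latter law does not depend on the initial piece. Finally, continue the initial piece by an independent walk on $\mathbb Z^d$ to obtain $\ell'$. Since $\operatorname{dist}(y,K)\ge\delta N$, the continuation hits $K$ with probability at most $C\varepsilon$. ∎

**Proof of Corollary 2.** Apply Theorem 1 with $\delta=1/8$ and a cell centred near $x/2$. This gives the formula. The statements about (1.1) follow because $P_0(Y\text{ hits }x+K)\asymp(1+|x|)^{2-d}$.

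For the last assertion, take $x=\lfloor N/3\rfloor e_1$ and $x'=x-Ne_1$. Each lies in $Q_\delta$ for a suitable cell with $0\in\bar Q$. We have $\ell^{\rm tor}_x=\ell^{\rm tor}_{x'}$, while
$$P(\ell^{\rm mod}_{x'}=0)-P(\ell^{\rm mod}_x=0)=\frac{g(x)-g(x')}{g_0}\,Ee^{-U/g_0}\ge cN^{2-d}.$$
So the total variation distance is at least $cN^{2-d}/2$ for one of the two points. ∎

## 6. Proof of Theorem 4

Take $Q=\{1,\dots,N-1\}^d$ and $K=Q_\delta=K_N$. The origin lies on the wall. Since $N\mid L$, every cell is either inner or disjoint from $(-L,L)^d$. Hence $\ell^{\rm tor}|_K$ is exactly the sum of the marks of the erased excursions. The same is true of $\ell^U|_K$.

We treat both models together. Put $v=T/N^d$ for the walk. For the interlacement put $v=U$, and include $U$ in the skeleton. In both cases $\log v$ is tight and $|\nu|\asymp N^{d-2}$. By (5.1), $\beta\le C$. By Proposition 5.1, $\chi^2(\Lambda,v\nu)$ is tight.

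Cauchy–Schwarz gives
$$\big||\Lambda|-v|\nu|\big|^2\le v|\nu|\,\chi^2(\Lambda,v\nu),$$
so $|\Lambda|/(v|\nu|)\to1$ in probability. This has two consequences.

- By (5.1) and $|\Lambda|\le\sum_j\kappa_j$, we have $\theta\le C/|\Lambda|\to0$ in probability.
- By Lemma 2.1, $\Lambda\asymp|\Lambda|\,\nu/|\nu|$. Hence $\Lambda\ge cv\nu$ with probability tending to one, and $\chi^2(v\nu,\Lambda)$ is also tight.

View $E_N$ as an event for the point process of marks. With all convergences in probability, Lemma 3.1(ii)–(iii) and Lemma 3.2(i) give
$$\mathsf B(E_N)\to0\iff\mathsf P_\Lambda(E_N)\to0\iff\mathsf P_{v\nu}(E_N)\to0 .$$
In applying Lemma 3.1(ii), let $N\to\infty$ first and then $r\to\infty$.

Finally, couple $u=T/N^d$ and $U$ by Lemma 5.2. Then $|\nu|(u-U)^2/\min(u,U)\to0$ in probability. By Lemma 3.2(i), the condition $\mathsf P_{v\nu}(E_N)\to0$ is the same for the two models. The two probabilities in the theorem are the expectations of $\mathsf B(E_N)$, so the theorem follows by bounded convergence. ∎

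## 7. Proof of Theorem 3

Theorem 1 gives (a)⇒(b), and (b)⇒(c) is trivial.

For a convex domain $\mathsf D=L\mathcal D$, only Lemma 5.2 has to be replaced in the proof of Theorem 1. Use the Komlós–Major–Tusnády coupling [LL, Ch. 7]. With probability tending to one, it keeps the walk from $y\in\bar Q$ within $2dN$ of a Brownian motion from $0$ with covariance $I/d$, up to time $L^3$. Both exit times then lie between two Brownian stopping times: the first time within $2dN$ of $\mathsf D^c$, and the first time at distance more than $2dN$ from $\mathsf D$. A supporting half-space shows that these differ by $O(N^2)$ in probability. By (5.2), replacing the level by $U$ costs $o(1)$ when $\varepsilon\to0$.

It remains to prove (c)⇒(a) for the cube. We will show that the trace detects the difference between $g$ and the torus Green function
$$g_N(z)=\int_0^\infty\big(P_0(Y_t\equiv z\bmod N)-N^{-d}\big)\,dt .$$
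Put $\varsigma=N^{2-d}$, and let $\bar p_t$ be the heat kernel of $\frac1{2d}\Delta$ on $\mathbb R^d$. By the local limit theorem and exponential mixing on the torus, uniformly for $|z|_\infty\le(1-\delta)N$,
$$\frac{(g_N-g)(z)}{\varsigma}=\mathsf H(z/N)+o(1),\qquad\mathsf H(\xi)=\int_0^\infty\Big(\sum_{k\in\mathbb Z^d\setminus\{0\}}\bar p_t(\xi+k)-1\Big)dt.\tag{7.1}$$
The function $\mathsf H$ is smooth on $(-1,1)^d$ and has the symmetries of the cube. The heat equation gives $\frac1{2d}\Delta\mathsf H=1$. Therefore
$$\mathsf H(\xi)=\mathsf H(0)+|\xi|^2+O(|\xi|^4).\tag{7.2}$$

Define
$$\mathcal E(x,y)=P(\ell^{\rm tor}_x=\ell^{\rm tor}_y=0)-P(\ell^{\rm mod}_x=\ell^{\rm mod}_y=0),\qquad c_*=\lim_NE[Ue^{-2U/g_0}]>0 .$$

**Lemma 7.1.** There are functions $\mathsf a_N$ on $Q_\delta$ with the following property. For each fixed $s>0$, uniformly over $x,y\in Q_\delta$ with $|x|,|y|,|x-y|\ge sN$,
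$$\mathcal E(x,y)=\mathsf a_N(x)+\mathsf a_N(y)+\frac{2c_*}{g_0^2}(g_N-g)(x-y)+o(\varsigma).$$

*Proof.* Write $\simeq$ for equality up to $o(\varsigma)$ and terms of the form $\mathsf a(x)+\mathsf a(y)$. None of the functions $\mathsf a$ that arise below depends on $s$. For the model,
$$P(\ell^{\rm mod}_x=\ell^{\rm mod}_y=0)=\Big(1-\frac{g(x)+g(y)}{g_0+g(x-y)}\Big)\,E\exp\Big(\frac{-2U}{g_0+g(x-y)}\Big)\simeq\frac{2c_*}{g_0^2}\,g(x-y).$$
We must prove the same for the torus, with $g_N$ in place of $g$.

*Expansion.* Apply Section 4 to the walk after its initial piece, so that $uN^d$ is the time remaining until exit. Let $p^x_{ab}$, $p^y_{ab}$ and $p^{xy}_{ab}$ be the probabilities that an excursion from $a$ to $b$ visits $x$, $y$ and both. Let $\nu^x,\nu^y,\nu^{xy}$ be their sums against $Z(a,b)$.

Write $g_Q$ for the Green function killed outside $Q$, and $g^x=g_Q(x,x)=g_0+O(\varsigma)$. The formula for $|\nu|$ in the proof of Lemma 2.1 gives
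$$\nu^x=\frac1{g^x},\qquad \nu^x+\nu^y-\nu^{xy}=\frac{g^x+g^y-2g_Q(x,y)}{g^xg^y-g_Q(x,y)^2}.$$
Since $g_Q(x,y)=O(\varsigma)$, it follows that
$$\nu^{xy}=\frac{2g_Q(x,y)}{g^xg^y}+O(\varsigma^2).\tag{7.3}$$
By Lemma 2.1, $p^x_{ab}\le C\varsigma\kappa_{ab}$ and $p^{xy}_{ab}\le C\varsigma^2\kappa_{ab}$.

Write $O_*$ for a bound that holds in every $L^p$, $p<\infty$. Put
$$\zeta^x=\sum_jp_j^x-u\nu^x,\qquad r^x=-u\Big(\nu^x-\frac1{g_0}\Big)-\frac12\sum_j(p_j^x)^2,$$
$$q=\sum_{a,b}Z(a,b)\big(p^{xy}_{ab}-p^x_{ab}p^y_{ab}\big)=O(\varsigma).$$
Since $L/N\asymp\varsigma^{-1/2}$, Proposition 4.1(i) gives
$$\zeta^x=O_*(\varsigma^{1/2}),\qquad r^x=O_*(\varsigma),\qquad \sum_j(p_j^{xy}-p_j^xp_j^y)=uq+O_*(\varsigma^{3/2}).$$
Given the skeleton, the erased excursions avoid $x$ and $y$ with probability $\Pi=\prod_j(1-p_j^x-p_j^y+p_j^{xy})$. Expanding the logarithm,
$$\log\Pi=-2u/g_0-\zeta^x-\zeta^y+r^x+r^y+uq+O_*(\varsigma^{3/2}).\tag{7.4}$$

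Let $\iota_x$ indicate a visit to $x+N\mathbb Z^d$ before $T$, either in the initial piece or in a non-inner cell. Proposition 4.1(iii) and the strong Markov property give $E\iota_x=O(\varsigma)$ and $E\iota_x\iota_y=O(\varsigma^2)$. By (7.4) and Hölder's inequality,
$$E[\iota_x\Pi]=E[\iota_xe^{-2u/g_0}]+o(\varsigma),$$
and the main term depends on $x$ only. Expanding the exponential of (7.4), we conclude that
$$P(\ell^{\rm tor}_x=\ell^{\rm tor}_y=0)=E[(1-\iota_x)(1-\iota_y)\Pi]\simeq E\big[e^{-2u/g_0}(\zeta^x\zeta^y+uq)\big].\tag{7.5}$$

*Separating the level.* Regard $\zeta^x$ as an additive functional of the unstopped torus walk, with $u=t/N^d$. For centred additive functionals $f,f'$, write
$$[f,f']=\lim_{t\to\infty}N^dt^{-1}E[f_tf'_t].$$
Take any sequence of admissible pairs $(x,y)$. Let $M$ be the martingale of Section 4 for $h=\varsigma^{-1}(p^x,p^y)$.

The martingale $(M_k,Y_{\tau_k}/N)$ has increments with bounded fourth moments. By (4.2), its conditional covariances and the clock $\tau_k/N^2$ obey laws of large numbers uniformly in $N$. Pass to a subsequence on which their stationary means converge. The martingale invariance principle [EK, Theorem 7.1.4] then gives a Brownian limit on the scale $k\asymp N^{d-2}$.

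By (4.4), the $M$-part of this limit is independent of the $Y$-part. The limit of $u$ is a function of the $Y$-part. Using (4.3), and the moment bounds for uniform integrability, we find that the right side of (7.5) equals
$$c_*\big([\zeta^x,\zeta^y]+q\big)+o(\varsigma),\qquad\text{where }[\zeta^x,\zeta^y]=O(\varsigma).\tag{7.6}$$

*Identifying the coefficient.* Let $\mathsf t^x$ be the occupation time of $x$ on the torus, and put $\alpha^x=\mathsf t^x-g^x\sum_jp^x_j$. Then $\mathsf t^x-t/N^d=\alpha^x+g^x\zeta^x$. By the definition of $g_N$,
$$2g_N(x-y)=[\alpha^x+g^x\zeta^x,\ \alpha^y+g^y\zeta^y].\tag{7.7}$$

Cut the torus walk into independent tours at its returns to a fixed wall vertex. If $\vartheta$ is the duration of one tour, then $[f,f']=N^dE[f_\vartheta f'_\vartheta]/E\vartheta$. An excursion from $a$ to $b$ spends mean time $g^xp^x_{ab}$ at $x$. So, given the skeleton of the tour, $\alpha^x_\vartheta$ is a sum of independent centred terms.

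It follows that $[\alpha^x,g^y\zeta^y]=-E[\alpha^x_\vartheta\vartheta]/E\vartheta$, which depends on $x$ only. It also follows that
$$[\alpha^x,\alpha^y]=\sum_{a,b}Z(a,b)\operatorname{Cov}_{ab}(\mathsf t^x,\mathsf t^y)=2g_Q(x,y)-g^xg^y\sum_{a,b}Z(a,b)p^x_{ab}p^y_{ab}.$$
The term $2g_Q(x,y)$ comes from splitting an excursion at a visit to $x$ and a visit to $y$; the two outer pieces each have total weight one. By (7.3), $[\alpha^x,\alpha^y]=g^xg^yq+O(\varsigma^2)$.

Thus (7.7) reads $2g_N(x-y)\simeq g_0^2([\zeta^x,\zeta^y]+q)$. Together with (7.5) and (7.6), this proves the lemma. ∎

**Proof of (c)⇒(a).** Suppose that $\operatorname{cap}(K_N)\ge cN^{d-2}$ along a subsequence. The normalised equilibrium measure $\rho_N$ of $K_N$ then satisfies $g*\rho_N\le C\varsigma$. Consequently, for each $s>0$ and all large $N$,
$$\sup_x\rho_N(B(x,sN))\le Cs^{d-2}.\tag{7.8}$$

Along a further subsequence, $\rho_N$ rescaled by $N$ converges to a probability measure without atoms. By (7.2), we can choose distinct nonzero points $\xi_1,\xi_2$ in its support with $\mathsf H(\xi_1-\xi_2)>\mathsf H(0)$. Let $\rho^i$ be $\rho_N$ conditioned on $B(N\xi_i,s_0N)$, and put $\mu=\rho^1-\rho^2$. Fix $s_0$ small enough that $\mu$ is supported at distance at least $cN$ from $0$ and
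$$\sum_{x,y}\mu(x)\mu(y)\,\mathsf H\big((x-y)/N\big)\le-c.\tag{7.9}$$

Consider the statistic of the trace
$$\mathcal S=\varsigma^{-1/2}\sum_x\mu(x)\mathbf 1\{\ell_x=0\}.$$
By Theorem 1, $\mathcal E=O(\varsigma)$ on all of $Q_\delta^2$. Applying Lemma 7.1 to the three pairs of a well-separated triple shows that $\mathsf a_N=O(\varsigma)$ on the support of $\mu$.

Sum the identity of Lemma 7.1 against $\mu(x)\mu(y)$ over all pairs. By (7.8), the pairs with $|x-y|<sN$ cause an error of at most $Cs^{d-2}\varsigma$. The terms $\mathsf a_N$ cancel, because $\sum_x\mu(x)=0$. Let $N\to\infty$ and then $s\to0$. By (7.1) and (7.9),
$$\limsup_N\big(E^{\rm tor}\mathcal S^2-E^{\rm mod}\mathcal S^2\big)<0.\tag{7.10}$$

Next we show that $E^{\rm mod}\mathcal S^4\le C$. Adding a trajectory $w$ changes $\mathcal S$ by at most
$$\mathsf s(w)=\varsigma^{-1/2}\sum_x(\rho^1+\rho^2)(x)\,\ell_x(w).$$
For a walk from any point, Kac's moment formula gives
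$$E\,\mathsf s^p\le p!\,\varsigma^{-p/2}\|g*(\rho^1+\rho^2)\|_\infty^p\le C_p\varsigma^{p/2}.$$
This bounds the contribution of $\ell'$.

For interlacements at a fixed level $u$, translation invariance gives $E\mathcal S=0$. The integrals of $\mathsf s^2$ and $\mathsf s^4$ against the Poisson intensity are at most $Cu\operatorname{cap}(\bar Q)\varsigma\le Cu$. Apply the Poisson Poincaré inequality $\operatorname{Var}F\le E\int(\nabla_wF)^2$ [LP, Ch. 18], first to $\mathcal S$ and then to $\mathcal S^2$. It gives $E\mathcal S^2\le Cu$ and $E\mathcal S^4\le C(u+u^2)$. Averaging over $U$ proves the fourth-moment bound.

If (c) held, then for each $r>0$ we would have
$$E^{\rm tor}\mathcal S^2\ge E^{\rm tor}[\mathcal S^2\wedge r]=E^{\rm mod}[\mathcal S^2\wedge r]+o(1)\ge E^{\rm mod}\mathcal S^2-C/r+o(1).$$
For large $r$ this contradicts (7.10). ∎
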